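\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\MS}{MO\langle8\rangle}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\title[Embeddings and nonimmersions]
{Embeddings and nonimmersions of real projective spaces via bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of results}\label{intro}

This paper gives short proofs of the theorems of Davis and Zelov (\cite{DZ}) on
immersing and embedding the real projective space $P^m$ in Euclidean space. We
write $\alpha(n)$ for the sum of the binary digits of $n$.

\begin{thm}\label{main1} Suppose $\alpha(n)=2$. Then
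\begin{enumerate}
\item there is no immersion of $P^{16n+8}$ in $\R^{32n+4}$, and
\item there is no immersion of $P^{16n+10}$ in $\R^{32n+12}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2} Suppose $\alpha(n)>2$. Then there is a smooth embedding
of $P^{8n+4}$ in $\R^{16n+1}$.
\end{thm}

Theorem \ref{main2} is \cite[1.2]{DZ}. Each part of Theorem \ref{main1} is one
dimension stronger than the corresponding part of \cite[1.1]{DZ}. The stronger
form of (1) is due to Bruner, Davis, and Mahowald (\cite{BDM},
\cite[1.2]{DM08}), who used the Adams spectral sequence for the tmf-homology of
a smash product of stunted projective spaces. We have not found the stronger form
of (2) in the literature. It says, for example, that $P^{58}$ does not immerse in
$\R^{108}$, where \cite{D11} records $\R^{107}$. Davis and Zelov note that their
bound is within one dimension of the truth, so (2) is sharp.

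The arguments of \cite{DZ} use modified Postnikov towers, with tables of
relations among the $k$-invariants, and the $bo$-lifting theorem of \cite{DM75}.
We work instead with the bordism class of the zero set of a section. In Theorem
\ref{main1}, the binomial theorem shows that this class is $4$ times another,
from which we obtain a $6$-manifold of odd Euler characteristic. Brown's
$\Z/8$-valued Kervaire invariant (\cite{Br}) then shows that four copies of that
manifold do not bound. This is the whole proof of (2). Part (1) and Theorem
\ref{main2} each require a further short calculation, based on the first seven
stable stems and the Kahn--Priddy theorem. No Postnikov towers or Ext groups
are computed.

The use of generalized Euler classes over a product of projective spaces goes
back to Astey (\cite{As}), and that of bordism classes of zero sets to Koschorke
(\cite{Ko}), among others. Our binomial expansion in $8$-dimensional classes is
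modeled on \cite{BDM} and \cite{DM08}; what we add is the detection by Brown's
invariant. For Theorem \ref{main2} we keep the reduction made in \cite{DZ}, by
theorems of Thomas, Mahowald, and Haefliger, to a question about sections, and
we replace the solution of that question.

\section{Proof of nonimmersions}\label{nonimm}

This section contains the proof of Theorem \ref{main1}, beginning with part (2).
Let $P=P^\infty$, with Hopf line bundle $\xi$. Ordinary (co)homology has
coefficients in $\Z/2$ unless others are shown. Stable homotopy and bordism are
localized at $2$. The stable stems $\pi_1,\dots,\pi_7$ are
$$\Z/2\{\eta\},\quad \Z/2\{\eta^2\},\quad \Z/8\{\nu\},\quad 0,\quad 0,\quad
\Z/2\{\nu^2\},\quad\Z/16,$$
where $\eta^3=4\nu$, and $\nu$ is the class of $S^3$ with its Lie framing. The
exponent of $2$ in $\binom{a+b}a$ is $\alpha(a)+\alpha(b)-\alpha(a+b)$.

For a virtual bundle $\tau$ over a connected space $X$, let $\Om_d(X;\tau)$ be
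the bordism group of closed $d$-manifolds $f:M\to X$ with a string structure on
$TM-f^*\tau$. It equals $\MS_d(T)$, where $T$ is the Thom spectrum of $-\tau$,
with its Thom class $U$ placed in degree $0$. Since $S^0\to\MS$ is
$7$-connected, for $d\le6$ it is also the twisted framed bordism group
$\pi_d(T)$. It is unchanged if a bundle with a chosen string structure is added
to $\tau$.

If $E$ is an $r$-plane bundle over $X$, we \emph{cut} $M$ by $E$ by taking the
zero set $M\cap E$ of a transverse section of $f^*E$. On mod $2$ fundamental
classes this is cap product with $w_r(E)$. The pair consisting of the disk bundle
and the sphere bundle $S(E)$ gives the exact Gysin sequence
\begin{equation}\label{gysin}
\Om_{d+1-r}(X;\tau-E)\xrightarrow{\partial}\Om_d(S(E);\tau)\to\Om_d(X;\tau)
\xrightarrow{\cap E}\Om_{d-r}(X;\tau-E)\xrightarrow{\partial}\cdots.
\end{equation}
This sequence is natural in $X$ and commutes, up to sign, with cutting by another
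bundle. The map $\partial$ sends $M$ to $S(f^*E)$. For a line bundle this is the
double cover with its induced structure.

Let $B=P\times P$. Denote by $\xi_1$ and $\xi_2$ the Hopf bundles of the factors,
and put $\xi_3=\xi_1\otimes\xi_2$. Their first Stiefel--Whitney classes are $x$,
$y$, and $z=x+y$. We abbreviate $a\xi_1+b\xi_2+c\xi_3$ to $(a,b,c)$, and
$\Om_d(B;(a,b,c))$ to $\Om_d(a,b,c)$. Thus $P^{a-1}\times P^{b-1}$ defines a
class in $\Om_{a+b-2}(a,b,0)$. Immersions enter through the following standard
observation (see \cite{Ja}, \cite{San}).

\begin{prop}\label{axial} If $P^m$ immerses in $\R^d$, then $(d+1)\xi_3$ has a
nowhere-zero section over $P^m\times P^m$. For large $L$, the bundle
$(2^L-m-1)\xi_3$ has one over $P^m\times P^{2^L-d-2}$.
\end{prop}

\begin{proof} The normal bundle $\omega$ satisfies
$\omega\oplus(m+1)\xi\cong(d+1)\eps$. Tensoring with $\xi$ shows that $(d+1)\xi$
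has $m+1$ independent sections. As $2^L\xi$ is trivial for large $L$, we also
have $(2^L-m-1)\xi\cong\omega\oplus(2^L-d-1)\eps$. Finally, a monomorphism
$r\eps\to N\xi$ over $P^m$ restricts to a monomorphism $\xi_2\to N\xi_1$ over
$P^m\times P^{r-1}$, which is a nowhere-zero section of $N\xi_3$.
\end{proof}

The bundle $8\xi$ is string, since $4\xi$ is spin and $H^4(P;\Z)=\Z/2$. Once
string structures on the $8\xi_i$ are chosen, $\Om_d(a,b,c)$ depends only on
$a,b,c$ mod $8$, and cutting by $8\xi_i$ is cap product with its Euler class
$X_i\in\MS^8(B)$. The next lemma is an elementary substitute for the
determination of the axial class in \cite{DM08}.

\begin{lem}\label{sum} The string structures can be chosen so that
$X_3=X_1+uX_2$, where $u\in\MS^0(B)$ reduces to $1\in H^0(B)$.
\end{lem}

\begin{proof} Octonion multiplication trivializes $8\xi_2$ over $S(8\xi_2)$, so
$8\xi_3\cong8\xi_1$ there. The map $S(8\xi_2)\to B$ is $7$-connected, while the
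fiber of $BO\langle8\rangle\to BO$ has no homotopy above degree $3$. Hence we
may give $8\xi_3$ a string structure which agrees over $S(8\xi_2)$ with that of
$8\xi_1$. Then $X_3-X_1$ vanishes on $S(8\xi_2)$, and so is a multiple $uX_2$ by
the cohomology Gysin sequence. The last assertion follows from $z^8=x^8+y^8$.
\end{proof}

Let $v(\tau)=\Sq^{-1}w(\tau)$ denote the total Wu class. It is multiplicative,
and $v(-\xi)=1+x+x^3+x^7+\cdots$. We detect bordism classes by the following
theorem of Brown.

\begin{thm}[{\cite[\S1]{Br}}]\label{brown} If $v_4(\tau)=0$, there is a
homomorphism $\beta:\Om_6(X;\tau)\to\Z/8$ such that
$\beta[M]\equiv\dim H^3(M)$ mod $2$ and $\beta(\nu^2\pt)=4$.
\end{thm}

\noindent In Brown's terms, a null-homotopy of $v_4(\tau)$ gives a Wu orientation
to every manifold and bordism over $X$, and $\beta[M]$ is the invariant of the
resulting quadratic function $H^3(M)\to\Z/4$. On framed manifolds it is $4$ times
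the Kervaire invariant, which is nonzero on $\nu^2$.

\begin{cor}\label{order} Let $g$ be an element of $\Om_6(2,3,3)$ or of
$\Om_6(P\times P^3;(-2,3,-1))$. If $\langle x^2y^2z^2,g\rangle=1$, then $4g\ne0$.
\end{cor}

\begin{proof} We have $x^4+y^4+z^4=0$ on $B$, and $y^4=0$ on $P\times P^3$. So in
both cases the Wu class agrees through degree $4$ with that of $(-2,-1,-1)$,
and hence with
$$(1+x^2)(1+y+y^3)(1+z+z^3).$$
Thus $v_4=yz(x^2+y^2+z^2)=0$ and $v_3=x^3+y^3+z^3=xyz$. If $M$ represents $g$,
then $\dim H^3(M)\equiv\chi(M)\equiv\langle v_3^2,[M]\rangle=1$ mod $2$.
Therefore $\beta(g)$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)] Put $k=2n+1$, and suppose that
$P^{8k+2}$ immerses in $\R^{16k-4}$. By Proposition \ref{axial}, $(16k-3)\xi_3$
has a nowhere-zero section over $Y=P^{8k+1}\times P^{8k+2}$. Hence
$$(X_3^{2k-1}\cap[Y])\cap5\xi_3=0\quad\text{in}\quad
\Om_6(2,3,-5)=\Om_6(2,3,3).$$
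On $Y$ we have $X_1^{k+1}=X_2^{k+1}=0$ for dimensional reasons. By Lemma
\ref{sum}, the equation therefore reads $\binom{2k-1}kg=0$, where
$$g=\bigl((u^{k-1}X_1^kX_2^{k-1}+u^kX_1^{k-1}X_2^k)\cap[Y]\bigr)\cap5\xi_3.$$
The exponent of $2$ in $\binom{2k-1}k$ is $\alpha(k)-1=2$, so $4g=0$. But
$$\langle x^2y^2z^2,g\rangle=
\langle x^{8k+2}y^{8k-6}z^7+x^{8k-6}y^{8k+2}z^7,[Y]\rangle=0+1,$$
which contradicts Corollary \ref{order}.
\end{proof}

In part (1), Brown's invariant is available only over $P\times P^3$. The following
result, proved at the end of the section, allows us to work there.

\begin{prop}\label{zero} Cutting by $F=3\xi_1+\xi_3$ gives the zero homomorphism
$\Om_7(1,-1,0)\to\Om_3(-2,-1,-1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main1}(1)] Suppose that $P^{16n+8}$ immerses
in $\R^{32n+4}$. For large $L$, put $j=2^L-4n-1$ and $\ell=j+2n$. By Proposition
\ref{axial}, with $L+3$ in place of $L$, the bundle $(8\ell-1)\xi_3$ has a
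nowhere-zero section over $Y=P^{16n+8}\times P^{8j+2}$. On $Y$ we have
$X_1^{2n+2}=X_2^{j+1}=0$, and so
$$0=X_3^\ell=\tbinom\ell{2n}u^jX_1^{2n}X_2^j+
\tbinom\ell{2n+1}u^{j-1}X_1^{2n+1}X_2^{j-1}.$$
Modulo $8$ the coefficients are $\binom{4n}{2n}$ and $-\binom{4n+1}{2n+1}$. Each
is an odd multiple of $4$, since $\alpha(n)=2$. The second term vanishes, because
$X_1^{2n+1}$ comes from $\MS^{16n+8}(P^{16n+8})=\Z/2$. Capping with $[Y]$, we
find that for
$$g=u^j\cap[P^8\times P^2]\in\Om_{10}(P\times P^3;(1,3,0))$$
the class $4g$ maps to $0$ in $\Om_{10}(1,3,0)$.

Now $P\times P^3\simeq S(4\xi_2)$, so (\ref{gysin}) gives $4g=\partial N$ for
some $N\in\Om_7(1,-1,0)$. By Proposition \ref{zero},
$$4(g\cap F)=\pm\partial(N\cap F)=0\quad\text{in}\quad
\Om_6(P\times P^3;(-2,3,-1)).$$
But $\langle x^2y^2z^2,g\cap F\rangle=\langle x^5y^2z^3,[P^8\times P^2]\rangle=1$,
which contradicts Corollary \ref{order}.
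\end{proof}

Two lemmas are needed for Proposition \ref{zero}. The transfer for the double
cover of $P$ is the homomorphism
\begin{equation}\label{transfer}
\pi_d\oplus\pi_d^s(P)\to\pi_d,\qquad(a,b)\mapsto2a+\lambda b,
\end{equation}
where $\lambda:P\to S^0$ is a stable map. The Kahn--Priddy theorem (\cite{KP})
states that $\lambda:\pi^s_d(P)\to\pi_d$ is a split surjection for $d>0$.

\begin{lem}\label{kp} The map $\lambda$ is an isomorphism for $d=2$ and $3$. The
element $\nu^2\pt$ of $\Om_6(P;-\xi)=\pi_7^s(P)$ is not divisible by $2$.
\end{lem}

\begin{proof} The groups $\widetilde H_p(P;\pi_{d-p})$ bound the order of
$\pi_d^s(P)$ by $2$, $8$, and $32$ for $d=2$, $3$, and $7$, respectively. This
proves the first statement, and shows that for $d=7$ the kernel of $\lambda$ is a
direct summand of order at most $2$. This kernel contains $\nu^2\pt$, since
$\nu\pi_1=0$. Finally, $\nu^2\pt\ne0$ by Theorem \ref{brown}, since
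$v_4(-\xi)=0$.
\end{proof}

\begin{lem}\label{four} If $s_1,s_2\in\Om_1(-1,-1,-1)$ represent a basis of
$H_1(B)$, then $\nu s_1$ and $\nu s_2$ generate $\Om_4(-1,-1,-1)$.
\end{lem}

\begin{proof} The group is $\pi_4(T)$, where $T$ is the Thom spectrum of
$\xi_1+\xi_2+\xi_3$. This bundle has $w_1=0$, $w_2=x^2+xy+y^2$, and $w_3=xyz$. In
the Atiyah--Hirzebruch spectral sequence $E^2_{p,q}=H_p(B;\pi_q)$, the classes
$\nu s_i$ generate $E^2_{1,3}$, and $E^2_{0,4}=0$. We show that the other three
terms of total degree $4$ vanish at $E^\infty$. The $d_2$-differentials are dual
to $\Sq^2$ on $H^*(T)$, that is, to $D=\Sq^2+w_2$ on $H^*(B)$. We have
$D(1)=w_2$, $D(w_2)=0$, and
$$D(x^2)=x^3y+x^2y^2,\quad D(y^2)=xy^3+x^2y^2,\quad D(x^2y)=x^3y^2+x^2y^3.$$

The group $H_4(B;\Z)=(\Z/2)^2$ has basis $[P^3\times P^1]$, $[P^1\times P^3]$,
so $d_2$ is injective on it, and $E^3_{4,0}=0$. The kernel of $D$ on $H^2(B)$ is
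spanned by $D(1)$, and $\eta^3\ne0$, so $E^3_{2,2}=0$.

A permanent cycle in $E^2_{3,1}=H_3(B)$ comes from a map of $S^4$ to the skeleton
$T^{(3)}$. It is the functional $\Sq^2:H^3(C)\to H^5(C)=\Z/2$ on the mapping cone
$C$. Since $H^4(C)=0$ and $\Sq^1U=0$, the relations
$$\Sq^2\Sq^2=\Sq^1\Sq^2\Sq^1,\qquad\Sq^2\Sq^3=\Sq^1\Sq^4+\Sq^4\Sq^1$$
show that this functional annihilates $D(x)=xw_2$, $D(y)=yw_2$, and $w_3$. These
span a hyperplane of $H^3(B)$, so there is at most one nonzero permanent cycle.
There is also a nonzero boundary, because the integral cellular cycle
$e_4\times e_1+e_3\times e_2$ pairs nontrivially with $D(x^2y)$. Hence
$E^\infty_{3,1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}] We first find generators for
$\Om_6(0,-1,0)$. Give $P^1$ and $P^3$ their Lie framings, and note that $TP^2$ is
stably $-\xi$. This defines classes $c_1=[P^3\times P^0]$ and
$c_2=[P^1\times P^2]$ in $\Om_3(0,-1,0)$. We claim that every
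$M\in\Om_6(0,-1,0)$ can be written as
\begin{equation}\label{gens}
M=a+b+m_1\nu c_1+m_2\nu c_2,
\end{equation}
where $a$ comes from $S(\xi_1)\simeq P^0\times P$, and $b$ comes from
$S(\xi_3)$, which is equivalent to the diagonal $P\subset B$.

Cutting $c_1$ and $c_2$ by $\xi_1+\xi_3$ gives a basis of $H_1(B)$. By Lemma
\ref{four}, after subtracting multiples of the $\nu c_i$ we may assume that
$M\cap(\xi_1+\xi_3)=0$. By (\ref{gysin}), $M\cap\xi_1$ then comes from
$\Om_5(P;-2\xi)$ on the diagonal. The map
$\cap\,\xi:\Om_6(P;-\xi)\to\Om_5(P;-2\xi)$ is onto, since $S(\xi)$ is
contractible and $\pi_5=0$. After subtracting a class $b$, we may thus assume
that $M\cap\xi_1=0$. Then $M$ comes from $S(\xi_1)$, which proves (\ref{gens}).

Now let $M=N\cap\xi_1$ with $N\in\Om_7(1,-1,0)$. By exactness, the double cover
$\partial M$ associated with $\xi_1$ is zero in
$\Om_6(S(\xi_1);-\xi_2)=\Om_6(P;-\xi)$. We evaluate $\partial$ on the terms of
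(\ref{gens}).
\begin{itemize}
\item The cover of $a$ is trivial, so $\partial a$ is divisible by $2$.
\item By naturality, $\partial b$ factors through
$\partial:\Om_6(P;-\xi)\to\pi_6$. This map is zero, since the next map
$\pi_6\to\Om_6(P;0)$ in (\ref{gysin}) is split injective.
\item $\partial(\nu c_1)=\nu[S^3]=\nu^2\pt$.
\item $\partial(\nu c_2)=\nu[S^1]\times[P^2]=0$, since $\pi_4=0$.
\end{itemize}
Thus $m_1\nu^2\pt$ is divisible by $2$, and $m_1$ is even by Lemma \ref{kp}.

Finally, $N\cap F=\pm M\cap(2\xi_1+\xi_3)$. The bundle $2\xi_1+\xi_3$ has a
nowhere-zero section over $a$, $b$, and $c_2$. It cuts $c_1$ to an element of
$\Om_0(-2,-1,-1)$, which is $\Z/2$ because $(-2,-1,-1)$ is not orientable. Since
$m_1$ is even, $N\cap F=0$.
\end{proof}

\section{Proof of embeddings}\label{emb}

We turn to Theorem \ref{main2}. As in \cite{DZ}, the embedding is obtained from
Mahowald's inductive construction.

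\begin{thm}[\cite{Mah}]\label{tool} Let $\omega$ be the normal bundle of a smooth
embedding of $P^q$ in $\R^p$. If $\omega\otimes\xi$ has $s$ independent sections
and $P^{s-1}$ embeds in $S^{t-1}$, then $P^{q+s}$ embeds topologically in
$\R^{p+t}$.
\end{thm}

Thomas (\cite{Th}) showed that $P^{8n+2}$ embeds smoothly in $\R^{16n-1}$ when
$\alpha(n)>2$. The normal bundle satisfies $\omega\oplus(8n+3)\xi\cong16n\eps$,
so the following theorem applies to $\theta=\omega\otimes\xi$. Unlike
\cite[3.2]{DZ}, it has no hypothesis on $\alpha(n)$.

\begin{thm}\label{work} Let $n\ge2$, and let $\theta$ be a vector bundle over
$P^{8n+2}$ with $\theta\oplus(8n+3)\eps\cong16n\xi$. Then $\theta$ has two
independent sections.
\end{thm}

Granting this, Theorem \ref{tool} with $s=t=2$ embeds $P^{8n+4}$ topologically in
$\R^{16n+1}$. By Haefliger's theorem (\cite{Hae}), a closed smooth $m$-manifold
which embeds topologically in $\R^d$ also embeds smoothly, provided
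$2d\ge3(m+1)$. This inequality holds here, and Theorem \ref{main2} follows.

The obstruction group for Theorem \ref{work} is determined by the next lemma.

\begin{lem}\label{groups} The group $\Om_5(P;3\xi)$ is zero, and the composite
$$\psi:\Om_6(P;3\xi)\xrightarrow{\cap3\xi}\Om_3(P;0)\to\pi_3$$
is an isomorphism. Here the second arrow forgets the map to $P$.
\end{lem}

\begin{proof} Since $S(\xi)$ is contractible, (\ref{gysin}) gives exact sequences
$$\pi_d\to\Om_d(P;i\xi)\to\Om_{d-1}(P;(i-1)\xi)\to\pi_{d-1}.$$
For $i=1$ the last map is the transfer (\ref{transfer}), which is onto in
positive degrees. Using $i=1,2,3$ and $\pi_4=\pi_5=0$, we see that cutting by
$3\xi$
\begin{itemize}
\item embeds $\Om_5(P;3\xi)$ in the kernel of the transfer on $\Om_2(P;0)$, and
\item maps $\Om_6(P;3\xi)/\langle\nu^2\pt\rangle$ isomorphically onto the kernel
of the transfer on $\Om_3(P;0)$.
\end{itemize}
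By Lemma \ref{kp}, the first kernel is $\{0,\eta^2\pt\}$, and the second projects
isomorphically onto $\pi_3$. It remains to show that $\eta^2\pt$ is not in the
image of $\Om_5(P;3\xi)$, and that $\nu^2\pt=0$ in $\Om_6(P;3\xi)$.

Let $T$ be the Thom spectrum of $-3\xi$, with one cell in each dimension
$\ge0$. Since $\Sq U=(1+x+x^4+\cdots)U$, its $2$-skeleton is
$(S^0\cup_2e^1)\vee S^2$. In the Gysin sequence of $3\xi$, the class
$\partial\pt\in\Om_2(P^2;3\xi)=\pi_2(T^{(2)})$ is the attaching map of the
$3$-cell. It projects to $\eta$ on the $1$-cell, because $\Sq^2(xU)\ne0$. As
$\eta^3\ne0$, we get $\partial(\eta^2\pt)\ne0$, which settles the first point.

The $4$-cell has degree $0$ on the $3$-cell, so it is attached by an element of
$\pi_3(T^{(2)})$. This group is generated by multiples of $\eta$ and by $\nu\pt$,
which has order $2$. Since $\Sq^4U\ne0$, the attaching map is $\nu\pt$ plus a
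multiple of $\eta$. Thus $\nu\pt$ is a multiple of $\eta$ in $\pi_3(T)$, and
$\nu\eta=0$ gives $\nu^2\pt=0$.
\end{proof}

We use the standard metastable criterion for sections: an $r$-plane bundle
$\theta$ over a closed manifold $M$ of dimension at most $2r-6$ has two
independent sections if the zero set of $\theta\otimes\xi$ over $M\times P^1$ is
trivial in the twisted framed bordism of $M\times P^1$ (\cite[\S3]{Ko}). Indeed,
this class is dual to the stable cohomotopy Euler class. Its vanishing gives a
nowhere-zero section of $\theta\otimes\xi$ (\cite[II, \S4]{CJ}), that is, a
fiberwise odd map from $S^1$ to $S(\theta)$. In this range such a map can be
deformed to a linear one, by \cite{HH}.

\begin{proof}[Proof of Theorem \ref{work}] The bundle $\theta$ has rank $8n-3$,
so the criterion applies. We have
\begin{equation}\label{stable}
(\theta\otimes\xi_2)\oplus(8n+3)\xi_2\cong16n\xi_3.
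\end{equation}
Hence the zero set of $\theta\otimes\xi_2$ in $P^{8n+2}\times P^1$ is a
$6$-manifold with stable tangent bundle $(8n+3,8n+5,-16n)$. In this dimension we
may replace $P^{8n+2}$ by $P$, and so the obstruction is an element
$$o\in G=\Om_6(P\times P^1;(3,5,0)).$$
The Thom spectrum of $-5\xi$ over $P^1$ is $S^0\cup_2e^1$. Thus nothing is lost by
localizing at $2$, and there is an exact sequence
$$\Om_6(P;3\xi)\xrightarrow{2}\Om_6(P;3\xi)\to G\to\Om_5(P;3\xi).$$
By Lemma \ref{groups}, $G=\Z/2$, generated by the image of $\psi^{-1}(\nu)$.

Consider the composite
$$\phi:G\to\Om_6(3,5,0)\xrightarrow{\cap3\xi_1}\Om_3(0,5,0)\to\Om_3(P;5\xi),$$
in which the last map is projection to the second factor. It sends the generator
to $\nu\pt$. This element is nonzero: otherwise the bottom cell of the Thom
spectrum of $-5\xi$ would extend over $S^0\cup_\nu e^4$, whereas
$\Sq^4U=\binom{-5}4x^4U=0$. So $\phi$ is injective.

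The zero set of $(8n+3)\xi$ on $P^{8n+4}$ is $P^1$. By (\ref{stable}), the image
of $o$ in $\Om_6(3,5,0)$ is therefore $\pm X_3^{2n}\cap[P^{8n+2}\times P^{8n+4}]$.
Cutting by $3\xi_1$ gives
$$\pm(X_1+uX_2)^{2n}\cap[P^{8n-1}\times P^{8n+4}].$$
This is zero, because $X_1^n=0$ on $P^{8n-1}$ and $X_2^{n+1}=0$ on $P^{8n+4}$.
Hence $\phi(o)=0$, and so $o=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} L. Astey, \emph{Geometric dimension of bundles over real projective
spaces}, Quart. J. Math. Oxford \textbf{31} (1980) 139--155.
\bibitem{Br} E. H. Brown, Jr., \emph{Generalizations of the Kervaire invariant},
Ann. of Math. \textbf{95} (1972) 368--383.
\bibitem{BDM} R. R. Bruner, D. M. Davis, and M. Mahowald, \emph{Nonimmersions of
real projective spaces implied by tmf}, Contemp. Math. \textbf{293} (2002)
45--68.
\bibitem{CJ} M. C. Crabb and I. M. James, \emph{Fibrewise homotopy theory},
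Springer, 1998.
\bibitem{D11} D. M. Davis, \emph{Some new nonimmersion results for real
projective spaces}, arXiv:1101.5573.
\bibitem{DM75} D. M. Davis and M. Mahowald, \emph{The geometric dimension of some
vector bundles over projective spaces}, Trans. Amer. Math. Soc. \textbf{205}
(1975) 295--315.
\bibitem{DM08} D. M. Davis and M. Mahowald, \emph{Nonimmersions of $RP^n$ implied
by tmf, revisited}, Homology Homotopy Appl. \textbf{10} (2008) 151--179.
\bibitem{DZ} D. M. Davis and V. Zelov, \emph{Some new embeddings and
nonimmersions of real projective spaces}, Proc. Amer. Math. Soc. \textbf{128}
(2000) 3731--3740. Numbering as in arXiv:math/9803087.
\bibitem{Hae} A. Haefliger, \emph{Plongements diff\'erentiables dans le domaine
stable}, Comment. Math. Helv. \textbf{37} (1962) 155--176.
\bibitem{HH} A. Haefliger and M. W. Hirsch, \emph{Immersions in the stable
range}, Ann. of Math. \textbf{75} (1962) 231--241.
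\bibitem{Ja} I. M. James, \emph{On the immersion problem for real projective
spaces}, Bull. Amer. Math. Soc. \textbf{69} (1963) 231--238.
\bibitem{KP} D. S. Kahn and S. B. Priddy, \emph{The transfer and stable homotopy
theory}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978) 103--111.
\bibitem{Ko} U. Koschorke, \emph{Vector fields and other vector bundle
morphisms---a singularity approach}, Lecture Notes in Math. \textbf{847},
Springer, 1981.
\bibitem{Mah} M. Mahowald, \emph{On obstruction theory in orientable fiber
bundles}, Trans. Amer. Math. Soc. \textbf{110} (1964) 315--349.
\bibitem{San} B. J. Sanderson, \emph{Immersions and embeddings of projective
spaces}, Proc. London Math. Soc. \textbf{14} (1964) 137--153.
\bibitem{Th} E. Thomas, \emph{Embedding manifolds in Euclidean space}, Osaka J.
Math. \textbf{13} (1976) 163--186.
\end{thebibliography}

\end{document}
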